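\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{\bf Bootstrapping Nearly Free 3D Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive analytic bounds from the 4-point function of a Majorana fermion $\psi$ with small anomalous dimension $\gamma=\De_\psi-1$ in a unitary 3D CFT. The lightest scalar in $\psi\times\psi$ has dimension at most $2\De_\psi+O(\gamma^2)$. If the OPE contains a parity-odd scalar whose dimension stays below $2$ by a fixed amount, it contains another scalar of dimension at most $8\De_\psi-6+o(\gamma)$. Both slopes are optimal, and a solution saturating the second bound agrees to order $\gamma$ with the Gross-Neveu model at large $N$. We also obtain new bounds on the lightest parity-even scalar and on $C_T$. No perturbative expansion is assumed. The main step is a restriction on unitary solutions to crossing that lack the identity operator.
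\end{abstract}

\tableofcontents

\section{Introduction}

The conformal bootstrap turns unitarity and crossing symmetry into inequalities on CFT data \cite{RRTV}. Above two dimensions, the strongest of these inequalities come from semidefinite programming at a finite derivative order $\Lambda$, and their kinks are matched to known theories by comparing numbers. One seldom knows what the optimal bound is, or why a particular theory should saturate it. This paper answers both questions for the 3D four-fermion bootstrap near the free fermion.

That problem was set up by Iliesiu, Kos, Poland, Pufu, Simmons-Duffin, and Yacoby \cite{IKPPSY}. Following them, let $\sigma,\sigma'$ be the two lightest parity-odd scalars in $\psi\times\psi$, and let $\ep$ be the lightest parity-even scalar other than the identity. We write $\gamma=\De_\psi-1$. Their bound on $\De_\sigma$ starts at the free value $2$, and their bound on $\De_\ep$ rises from $3$ like $\sqrt\gamma$. Their lower bound on $C_T$ tends to the free value as $\gamma\to0$ and disappears at $\De_\psi=1.47$. With a gap imposed on $\sigma'$, they found kinks close to the line $\De_{\sigma'}=8\De_\psi-6$, and conjectured that these are the Gross-Neveu models.

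Later work added global symmetry \cite{IKPPS}, recomputed the bounds and examined their jump near $\De_\psi=1.27$ \cite{KKSV,blocks3d}, and isolated the Gross-Neveu-Yukawa models at small $N$ using mixed correlators \cite{GNY,MP}. These studies are numerical and do not determine the optimal bounds as $\gamma\to0$. On the analytic side, the multiplet recombination method of Rychkov and Tan \cite{RT} has been applied to fermions in \cite{GGJN} and, closest to the present work, by Giombi, Kirilin, and Skvortsov \cite{GKS}; see also \cite{vanLoon}. That method computes anomalous dimensions in a given model. It takes the equation of motion and a regular free limit as inputs, so it does not bound a general CFT.

Our results hold in every unitary, parity-invariant 3D CFT with sufficiently small $\gamma>0$. Throughout, $\eta>0$ is any fixed number. The positive constants $C$ and $c$, the error terms, and the range of $\gamma$ may depend on $\eta$, but not on the theory. The first result is
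\begin{equation}\label{R1}
\min(\De_\sigma,\De_\ep)\le 2\De_\psi+C\gamma^2\,.
\end{equation}
Mean Field Theory has $\De_\sigma=2\De_\psi$ and $\De_\ep=2\De_\psi+1$, so the optimal bound on the scalar gap leaves the free point with slope exactly $2$. The second result is that, if $\De_\sigma\le2-\eta$, then
\begin{equation}\label{R2}
\min(\De_{\sigma'},\De_\ep)\le 2\De_\psi+6\gamma\,\min\left\{1,\frac{C\gamma}{(\De_\sigma-1)^2}\right\}+o(\gamma)\,.
\end{equation}
The right-hand side has a narrow peak at $\De_\sigma=1$, of height $8\De_\psi-6$. The Gross-Neveu model reaches the top of this peak, and any solution that does so has the same 4-point function to order $\gamma$. This establishes the Gross-Neveu interpretation of the kinks at leading order in $1/N$, among solutions with $\De_\ep\ge2$. That condition holds in the large-$N$ model, but it was not imposed in \cite{IKPPSY}.

We also improve on the other two bounds of \cite{IKPPSY}. We prove that $\De_\ep\le3+C\sqrt\gamma$ in general, and that the square root can only arise in the presence of a light parity-odd scalar:
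\begin{equation}\label{R3}
\De_\ep\le3+C\gamma\qquad\text{if }\De_\sigma\ge1+\eta\,.
\end{equation}
The central charge jumps by a finite amount as soon as the fermion interacts:
\begin{equation}\label{R4}
C_T\ge(1+c)\,C_T^{\rm free}\qquad\text{if }\De_\ep\ge2\,.
\end{equation}
Finally, with no assumption on the spectrum, four-fermion crossing bounds $1/C_T$ and every OPE coefficient on the whole range $1\le\De_\psi<3/2$.

The constants come from compactness arguments and are not explicit. Our results therefore fix the behavior of the optimal bounds near the free point, and do not replace the numerics at a given value of $\gamma$.

In Section~\ref{sec:setup} we introduce the normalized descendant $\chi\propto\slashed\partial\psi/\sqrt\gamma$ and explain how to take limits of solutions to crossing. In Section~\ref{sec:noid} we prove that the correlators of $\chi$ stay bounded as $\gamma\to0$, which supplies the regularity that the recombination method assumes. Section~\ref{sec:results} derives the bounds, and Section~\ref{sec:disc} lists open questions. Appendix~\ref{app} contains two estimates on connected correlators.

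\section{Two-Fermion States}\label{sec:setup}

\subsection{Solutions to Crossing}

We work in Euclidean signature, with $\slashed x=x^\mu\tau_\mu$ and $\tau_\mu$ the Pauli matrices. The Majorana conjugate is $\bar\psi\propto\psi^T\tau_2$, and we normalize
\begin{equation}
\vev{\psi(x)\bar\psi(0)}=S_{\De_\psi}(x)\,,\qquad S_\De(x)\equiv\frac{\slashed x}{|x|^{2\De+1}}\,.
\end{equation}
Conjugation across a plane with outward unit normal $n$ takes $\psi$ to $\bar\psi\slashed n$ at the mirror point. The components of $\psi$ with $J_3=\pm\frac12$ are called $\psi_\pm$, and $\psi_i$ means $\psi(x_i)$.

By a \emph{solution} we mean a 4-point function $G$ that is covariant under conformal transformations and parity, antisymmetric under permutations, and given in radial quantization by
\begin{equation}\label{OPE}
G=\kappa\,\vev{\psi_1\psi_2}\vev{\psi_3\psi_4}+\vev{\psi_3\psi_4|\psi_1\psi_2}\,.
\end{equation}
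Here $\ket{\psi_1\psi_2}$ is the two-fermion state with its vacuum component removed. It lies in a unitary positive-energy representation with no invariant vectors. Equivalently, $G$ has a convergent conformal block expansion with the positivity used in \cite{IKPPSY}. We take $\kappa=1$, except for \emph{identity-free} solutions, which have $\kappa=0$. Continuous spectra are allowed. In that case sums over operators are integrals, and a lowest dimension is an infimum.

We write $D$ for the dilatation operator, $E$ for its eigenvalue, and $0^\pm$ for scalar states of parity $\pm$. Unitarity requires $\De\ge\frac12$ for scalars, $\De\ge1$ for spinors, and $\De\ge\ell+1$ for spin $\ell\ge1$ \cite{Minwalla}. Parity-even primaries in $\psi\times\psi$ have even spin \cite{IKPPSY}. Listing the low-lying descendants then gives three facts about this OPE.
\begin{itemize}
\item[(a)] All states have $E\ge\frac12$. States with $E<\frac32$, and scalar states with $E<\frac52$, are scalar primaries.
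\item[(b)] A state with even angular momentum, even parity, and $E<3$ belongs to the family of a parity-even scalar.
\item[(c)] If $\De_\ep\ge3$, then $0^+$ states with $E<5$ are primaries.
\end{itemize}

\subsection{The Equation of Motion}

For $\gamma>0$, define
\begin{equation}\label{eom}
\slashed\partial\psi=g\chi\,,\qquad -\partial_\mu\bar\psi\,\tau^\mu=g\bar\chi\,,\qquad g^2=2\gamma(3+2\gamma)\,.
\end{equation}
Correlators of $\chi$ are derivatives of $G$, so this involves no new assumption. The field $\chi$ is Majorana, with $\vev{\chi\bar\chi}=S_{\De_\psi+1}$ and $\vev{\chi\bar\psi}=O(g)$.

Under a conformal map $x\to x'$ with scale factor $\Omega$ and spinor rotation $R$, we have $\psi(x)\to\Omega^{\De_\psi}R^{-1}\psi(x')$. The Dirac operator is covariant on spinors of dimension $1$, and so
\begin{equation}\label{mix}
\chi(x)\to\Omega^{\De_\psi+1}R^{-1}\chi(x')+\frac\gamma g\,(\slashed\partial\log\Omega)\,\Omega^{\De_\psi}R^{-1}\psi(x')\,.
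\end{equation}
(The first term changes sign for maps that reverse orientation.) Since $\gamma/g=O(g)$, the field $\chi$ becomes a primary of dimension $2$ as $\gamma\to0$.

Let $\cO$ be a unit-normalized scalar primary, and put $\delta=\De_\cO-2\De_\psi$ and $x=x_{12}$. For parity-even $\cO$ we have $\vev{\cO|\psi_1\bar\psi_2}=\lambda_\cO\,\slashed x\,|x|^{\delta-1}$. For parity-odd $\cO$ the structure is proportional to the unit matrix, and differentiating it gives
\begin{equation}\label{three}
\begin{gathered}
\vev{\cO|\psi_1\bar\psi_2}=\lambda_\cO|x|^\delta\,,\qquad
\vev{\cO|\psi_1\bar\chi_2}=\lambda_\cO\frac{\delta}{g}\,\slashed x\,|x|^{\delta-2}\,,\\
\vev{\cO|\chi_1\bar\chi_2}=\lambda_\cO\frac{\delta(\delta+1)}{g^2}\,|x|^{\delta-2}\,.
\end{gathered}
\end{equation}
We set $a_\cO=|\lambda_\cO|^2$, summed over operators of equal dimension.

\subsection{Limits of Solutions}\label{sec:limits}

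Let $X,X'$ run over the components of $\psi$, or over those of both $\psi$ and $\chi$. For a unit vector $n$, define
\begin{equation}
\cN(r)=\sum_{X,X'}\big\|\,\ket{X(rn)X'(-rn)}\,\big\|^2\,,\qquad \cN=\cN(r_0)\,,\qquad r_0=\sqrt2-1\,.
\end{equation}
We claim that, on compact sets of non-coincident points, the 4-point functions of these fields and their derivatives are bounded by $C(1+\cN)$, uniformly for $\De_\psi\le2$. The argument uses the radial frame of \cite{PRER,HR}.

For $r\le r_0$, the bound on $\cN(r)$ follows from $D\ge0$. For $r>r_0$, note that $\cN(r)$ is given by 4-point functions at $\pm rn,\pm n/r$. The conformal map acting on this line as $t\to\frac{t-1}{t+1}$ gives the same type of configuration in the crossed channel, with $r'=\frac{1-r}{1+r}<r_0$. There we apply the Cauchy-Schwarz inequality. Any two points in the unit ball can be moved to $\pm rn$ by a map preserving the ball, and any four points can be separated into two pairs by a sphere. All these maps act through \eqref{mix} with uniformly bounded coefficients, which proves the claim for the functions themselves. A derivative of a two-fermion state can be traded for conformal generators acting on such states. Each generator is bounded by a multiple of $D+1$, and powers of $D$ are absorbed by dilating the pair slightly. This proves the claim for derivatives.

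By the Arzel\`a-Ascoli theorem, any sequence of solutions, divided by $1+\cN$, has a subsequence converging with all derivatives. Covariance, antisymmetry, and reflection positivity pass to the limit. We use the standard fact that such a reflection-positive kernel defines a unitary positive-energy representation, which is a direct integral of conformal families coupling through the usual 3-point structures \cite{LM,Mack}.

In a sector of fixed angular momentum and parity, the spectral measure of $D$ between two-fermion states has a Laplace transform that is an angular integral of the 4-point function. These measures therefore converge weakly, and gaps are inherited by the limit. In particular, by (a), no new vacuum state can appear. We conclude that if $\cN$ stays bounded, a subsequence converges to a solution. If $\cN\to\infty$, a rescaled subsequence converges to a nonzero identity-free solution.

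\section{Crossing Without the Identity}\label{sec:noid}

We now show that a nonzero identity-free solution with external dimension $1\le\De\le2$ must satisfy
\begin{equation}\label{key}
1\le\De_\ep\le2\De-2\qquad\text{and}\qquad\De_\ep<2\,.
\end{equation}
Let $E_0$ be the lowest energy in its OPE.

\subsection{A Dominant Component}

Consider the state
\begin{equation}
\ket{U}=\tr\,\slashed n\,\ket{\psi(rn)\bar\psi(-rn)}\,,
\end{equation}
and let $\alpha,\beta$ label eigenvectors of $\slashed n$. Because $\kappa=0$, the squared norms of the states $\ket{\psi_\alpha(rn)\psi_\beta(-rn)}$ are components of $G$ at the points $\pm rn,\pm n/r$, up to phases and a common positive factor. These points are also mirror symmetric in the plane orthogonal to $n$. Reflection positivity in that plane arranges the sixteen components of $G$ into a positive semidefinite $4\times4$ matrix. Its trace contracts each mirror pair with $\slashed n$, so it equals $\|U\|^2$ times the same factor. No entry of a positive matrix exceeds its trace in modulus, and hence
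\begin{equation}\label{dom}
\big\|\,\ket{\psi_\alpha(rn)\psi_\beta(-rn)}\,\big\|\le\|U\|\,.
\end{equation}

Taking $r\to0$ shows that the lowest energy in $\ket U$ is $E_0$. The state $\ket U$ transforms under $O(3)$ as a scalar function of $n$, and Fermi statistics makes it even in $n$. It therefore contains only even angular momenta with even parity. By (b),
\begin{equation}\label{E0}
E_0<3\quad\Longrightarrow\quad E_0=\De_\ep\,.
\end{equation}

\subsection{Restriction to a Plane}

On the plane $x^3=0$, the component $\psi_+$ is a self-conjugate 2D quasiprimary with weights $(p/2,q/2)$, where $p=\De+\frac12$ and $q=\De-\frac12$. Its 4-point function at $0,z,1,\infty$ is
\begin{equation}\label{f}
f(z,\bar z)=z^{-p}\bar z^{-q}\int d\mu(h,\bar h)\,k_h(z)k_{\bar h}(\bar z)=f(1-z,1-\bar z)\,,
\end{equation}
with $\mu\ge0$. The variables $z,\bar z$ can be continued independently in the cut plane, and \cite{HR}
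\begin{equation}\label{k}
k_h(z)=z^h\,{}_2F_1(h,h;2h;z)=(4\rho)^h\sum_{m\ge0}\frac{(\frac12)_m\,(h)_m}{m!\,(h+\frac12)_m}\,\rho^{2m}\,,\qquad \rho=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}}\,.
\end{equation}
We have $f\ne0$. Otherwise $\ket{\psi_+\psi_+}$ and its rotated image $\ket{\psi_-\psi_-}$ would vanish on the plane. Then $\ket U$ would vanish for $n$ in the plane, and \eqref{dom} would give $G=0$.

By antisymmetry, $h-\bar h$ is an even integer on the support of $\mu$. The 2D quasiprimaries in a scalar family have $h=\bar h\ge\frac14$, while every state in a spinning family has $E-|J_3|\ge1$. Thus
\begin{equation}\label{supp}
h,\bar h\ge\tfrac14\,,\qquad\text{and}\qquad h\ne\bar h\ \Longrightarrow\ \min(h,\bar h)\ge\tfrac12\,.
\end{equation}

For $h>h'$, the ratio of the series coefficients in \eqref{k} increases with $m$, so $k_h/k_{h'}$ increases on $(0,1)$. We apply this with $h'=\frac14$ to the crossed form of \eqref{f}. For $0<z\le\frac12$ and $0<\bar z<1$, it gives
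\begin{equation}\label{L}
f(z,\bar z)\ge L(z)f(\tfrac12,\bar z)\,,\qquad L(z)=\frac{k_{1/4}(1-z)}{(2-2z)^p\,k_{1/4}(\frac12)}\,.
\end{equation}
The function $L$ diverges logarithmically as $z\to0$. The same argument in the other variable shows that $f(\frac12,\bar z)\to\infty$ as $\bar z\to0$.

\subsection{The Lightest Operator}

The next two steps use the logarithm in the crossed channel, in the spirit of the lightcone bootstrap \cite{FKPS,KZ}.

Fix $z_0\le\frac12$ with $L(z_0)\ge2$. The terms of \eqref{f} with $h\ge p$ increase with $z$, so they contribute at most $f(\frac12,\bar z)$ to $f(z_0,\bar z)$. By \eqref{L},
\begin{equation}
f(\tfrac12,\bar z)\le z_0^{-p}\,\bar z^{-q}\int_{h<p}d\mu\,k_h(z_0)k_{\bar h}(\bar z)\,.
\end{equation}
If $h>\bar h$, then \eqref{supp} gives $h\ge\frac52\ge p$. This is where we use $\De\le2$. The integral therefore involves only terms with $\bar h\ge h$, for which $\bar h\ge E_0/2$. It follows that $f(\frac12,\bar z)=O(\bar z^{E_0/2-q})$. Since $\mu$ is positive and $f(\frac12,\bar z)$ diverges, we obtain
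\begin{equation}\label{twist}
\bar h\ge E_0/2\ \text{ on the support of }\mu\,,\qquad E_0<2q\le3\,.
\end{equation}
In particular, $E_0=\De_\ep$ by \eqref{E0}. A parity-even scalar of dimension $\De'$ contributes the ordinary scalar block to the integral in \eqref{f}. The 2D expansion of this block has positive coefficients and begins with \cite{Hogervorst}
\begin{equation}\label{red}
k_{\De'/2}(z)k_{\De'/2}(\bar z)+\frac{\De'^2}{16(\De'+1)(2\De'-1)}\,k_{\De'/2+1}(z)k_{\De'/2+1}(\bar z)+\cdots\,.
\end{equation}
So the points $h=\bar h=E_0/2$ and $h=\bar h=E_0/2+1$ both lie in the support of $\mu$.

Suppose that $E_0<1$. By \eqref{supp}, all terms with $\bar h$ close to $E_0/2$ have $h=\bar h$. They dominate as $\bar z\to0$, so
\begin{equation}
\lim_{\bar z\to0}\frac{f(1-y,\bar z)}{f(\frac12,\bar z)}=\text{const}\times(1-y)^{-p}\,k_{E_0/2}(1-y)\,.
\end{equation}
By crossing, $f(1-y,\bar z)$ is a positive superposition of powers of $y$. Its logarithm is thus convex in $t=\log(1/y)$, and the same holds for the limit. But the logarithm of the right-hand side is $\log t+O(1)$ as $t\to\infty$, whereas a convex function tending to $+\infty$ grows at least linearly. Hence $\De_\ep\ge1$.

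For the upper bound in \eqref{key}, consider the kernel $\vev{U|\psi(tx)\bar\psi(ty)}$. It is a partial trace of $G$ over the outer mirror pair, so it is reflection positive in the plane orthogonal to $n$. As $t\to0$ it is dominated by the parity-even scalars of dimension close to $E_0$. Indeed, by (b), the states in $\ket U$ that are not such primaries have $E\ge\min(3,E_0+1)$. After rescaling, the kernel tends to $S_{\De-E_0/2}(x-y)$. The unitarity bound for a spinor 2-point function then gives $\De-E_0/2\ge1$, that is, $\De_\ep\le2\De-2$.

\subsection{The Endpoint}

It remains to exclude $\De=\De_\ep=2$. In this case \eqref{twist} gives $\bar h\ge1$, which is $4/3$ of the external weight $q/2$. The same ratio is known as a threshold in one and two dimensions \cite{CKLY,CHP}. We treat it with a contour integral of the type used in \cite{Mazac,MazacPaulos}. Define
\begin{equation}
u(y)=\sqrt{y(1-y)}\,f(\tfrac12,y)=\int_{\bar h\ge1}d\tilde\mu(\bar h)\,u_{\bar h}(y)\,,\qquad u_{\bar h}(y)=\frac{1-\rho^2}{4\rho}\,k_{\bar h}(y)\,,
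\end{equation}
where $\rho=\rho(y)$, and $\tilde\mu$ is obtained by integrating $2^pk_h(\frac12)\,d\mu$ over $h$.

The function $u$ has a finite real limit at $y=0$ and obeys $u(y)=u(1-y)$. It is therefore bounded on $(0,1)$, say by $M$. For complex $y$ with $\operatorname{Re}y\le\frac12$, positivity of the series \eqref{k} gives
\begin{equation}
|u(y)|\le\frac{|1-\rho^2|}{1-|\rho|^2}\,M=\frac{|\sqrt{1-y}|}{\operatorname{Re}\sqrt{1-y}}\,M\le\sqrt2\,M\,.
\end{equation}
By symmetry, $u$ is bounded in the whole upper half-plane. The integral of $u(y)/[y(1-y)]$ just above the real axis thus vanishes.

We take the real part of this integral. The small semicircles around $0$ and $1$ give imaginary contributions, and the two half-lines give complex conjugate contributions. On the negative axis we set $y=t/(t-1)$, which reverses the sign of $\rho$, so that $u_{\bar h}(y)=e^{i\pi(\bar h-1)}u_{\bar h}(t)$. Adding the interval $(0,1)$, we find
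\begin{equation}
\int d\tilde\mu(\bar h)\,\big[1-\cos\pi(\bar h-1)\big]\int_0^1\frac{dt}{t}\,u_{\bar h}(t)=0\,.
\end{equation}
Here the integrand is nonnegative, the cutoff at $t=0$ is removed by monotone convergence, and $\bar h=1$ contributes zero. So $\tilde\mu$ is supported on odd integers. However, \eqref{red} puts $\bar h=2$ in its support. This contradiction completes the proof of \eqref{key}.

\subsection{Uniform Bounds on Correlators}\label{sec:uniform}

By \eqref{key}, there is no nonzero identity-free solution with $\De<3/2$. Applying Section~\ref{sec:limits} to $\psi$ alone gives
\begin{equation}\label{B1}
\cN\le C\qquad\text{for all solutions with }1\le\De_\psi\le\tfrac32-\eta\,.
\end{equation}

For the pair $(\psi,\chi)$, we claim that
\begin{equation}\label{B2}
\cN\le C\qquad\text{for all solutions with }\De_\ep\ge2\text{ and small }\gamma>0\,.
\end{equation}
Otherwise there is a sequence with $\gamma\to0$ and $\cN\to\infty$, and it has a nonzero identity-free limit. In this limit $\psi$ and $\chi$ are primaries of dimensions $1$ and $2$, and there are no $0^+$ states with $E<2$. By \eqref{key}, both $\vev{\psi\psi\psi\psi}$ and $\vev{\chi\chi\chi\chi}$ vanish, so the states $\ket{\psi\psi}$ and $\ket{\chi\chi}$ are zero. Every mixed 4-point function contains two identical fields, and at generic points it can be computed in the channel where they fuse. All of these functions then vanish as well, which is a contradiction.

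\section{Results}\label{sec:results}

\subsection{The Free Limit}\label{sec:free}

Consider any sequence of solutions with $\gamma\to0$ and $\De_\ep\ge2$. By \eqref{B2}, along a subsequence all 4-point functions of $\psi$ and $\chi$ converge. In the limit $\slashed\partial\psi=0$, and $\chi$ is a unit-normalized primary of dimension $2$. Two simple systems have these properties:
\begin{itemize}
\item {\bf Model I.} $\psi$ is free and $\chi=\phi\psi$, where $\phi$ is an independent, unit-normalized generalized free scalar of dimension $1$.
\item {\bf Model II.} $\psi$ is free and $\chi$ is an independent generalized free fermion.
\end{itemize}
We now show that in every limit $\vev{\psi\psi\psi\psi}$ is the free correlator, and
\begin{equation}\label{w}
\vev{\psi\psi\chi\chi}=w\,\vev{\psi\psi\chi\chi}_{\rm I}+(1-w)\,\vev{\psi\psi\chi\chi}_{\rm II}\,,\qquad 0\le w\le1\,.
\end{equation}

Let the subscript $c$ mean that the three products of 2-point functions have been subtracted. As a function of $x$, a limiting correlator $\vev{\psi(x)X_2X_3X_4}_c$ solves the Dirac equation and decays at infinity. By (a), it is $O(r^{-3/2})$ at distance $r$ from another $\psi$, and $O(r^{-5/2})$ at distance $r$ from a $\chi$. The singular terms in the Laurent expansion of a solution of the 3D Dirac equation have degrees $-2,-3,\dots$, and the term of degree $-2$ is $S_1$ times a constant spinor \cite{BDS}. By Liouville's theorem, the correlator is the sum of its poles of degree $-2$ at the positions of the $\chi$'s. In particular, $\vev{\psi\psi\psi\psi}_c=0$.

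Each pole comes from the states with $E=1$, which are scalar primaries. The $E=1$ component of $\ket{\psi(x)\bar\chi(0)}$ is therefore $S_1(x)\ket\Sigma$ for some scalar primary $\Sigma$, possibly zero. Put $w=\vev{\Sigma|\Sigma}\ge0$. The residues in $\vev{\psi\psi\chi\chi}_c$ are the 3-point functions $\vev{\Sigma\psi\chi}$, which conformal symmetry determines from $\vev{\Sigma|\psi(x)\bar\chi(0)}=wS_1(x)$. So $\vev{\psi\psi\chi\chi}_c$ is $w$ times a universal function. Model I has $w=1$ and Model II has $w=0$, which proves the equality in \eqref{w}.

The upper bound on $w$ follows from the exclusion principle. Define the spherical average
\begin{equation}\label{avg}
\psi^r=\int\frac{d^2n}{4\pi}\,\psi(rn)\,,\qquad \partial_r\psi^r=g\int\frac{d^2n}{4\pi}\,\slashed n\,\chi(rn)\,.
\end{equation}
The second equation holds for any $\gamma$, since $\slashed n\slashed\partial-\partial_r$ is a combination of orbital rotation generators and integrates to zero. The state $\ket{\psi_+^r\chi_+(0)}$ has norm $1$ in Model II. In Model I it vanishes, because the contraction of the two fermions is odd in $n$ and the remainder is $\phi\,\psi_+\psi_+(0)=0$. Its squared norm in our limit is thus $1-w$, so $w\le1$.

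We can now read off the parity-odd spectrum. Project the two-fermion states at the points $\pm n/2$ onto the $0^-$ sector, and insert $\varphi(D)$, with $\varphi$ continuous and supported in $E<\frac52$. By (a), only primaries contribute. Equations \eqref{three} and \eqref{w}, together with weak convergence of the spectral measures, give
\begin{align}
\sum_{\cO^-}a_\cO\,\varphi(\De_\cO)&\to\varphi(2)\,,\label{m0}\\
\frac1{g^2}\sum_{\cO^-}a_\cO\,\delta^2\,\varphi(\De_\cO)&\to w\,\varphi(1)\,,\label{m1}\\
\frac1{g^2}\sum_{\cO^-}a_\cO\,\delta(\delta+1)\,\varphi(\De_\cO)&\to w\,\varphi(2)\,,\label{m2}
\end{align}
where the sums run over parity-odd scalars. The first line comes from $\vev{\psi\psi|\psi\psi}$, where the free theory exchanges $\psi_+\psi_-$ with $a=1$. The second comes from $\vev{\psi\chi|\psi\chi}$, where Model I exchanges $\phi$. The third comes from $\vev{\psi\psi|\chi\chi}$, using $\chi_1\bar\chi_2\supset{:}\psi_1\bar\psi_2{:}/x_{12}^2$ in Model I. Finally, Bessel's inequality for $\ket{\chi\chi}$ and \eqref{B2} give
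\begin{equation}\label{m3}
\sum_{\cO^-}a_\cO\,\delta^2(\delta+1)^2\le Cg^4\,.
\end{equation}

\subsection{General Dimension Bounds}

When there is no scalar at or below dimension $1$, the poles found above are absent, and each $\psi$ can be recovered from $\chi$ by inverting the Dirac operator. Every inversion supplies a factor of $g$. Precisely, we show in Appendix~\ref{app} that if $\De_\ep\ge2$ and $\De_\sigma\ge1+\eta$, then
\begin{equation}\label{est}
\vev{X_1X_2X_3X_4}_c=O(g^{4-k})
\end{equation}
on compact sets of non-coincident points, where $k$ of the fields are $\chi$ and the others are $\psi$. We combine this estimate with the variational principle.

\subsubsection{The Lightest Scalar}

To prove \eqref{R1}, we may assume $\De_\sigma,\De_\ep\ge2\De_\psi$, so that \eqref{est} applies. Let $[r,r']=\frac12\tr\ket{\psi^r\bar\psi^{r'}}$, which is a $0^-$ state symmetric in $r$ and $r'$. Our trial state is
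\begin{equation}
\ket{A(t)}=[\tfrac t4,0]+[\tfrac t2,0]-[\tfrac t2,\tfrac t4]=t^{D-2\De_\psi}\ket{A(1)}\,.
\end{equation}

First evaluate it in Mean Field Theory. By \eqref{avg}, the one-particle state $\psi^r\ket0$ equals $\psi(0)\ket0+e_r$, where $e_r$ is a sum of descendants with norm $O(g)$. The terms linear in $e_r$ cancel in $\ket{A(t)}$. What remains is the unit vector $\psi_+\psi_-(0)\ket0$, up to a phase, plus an orthogonal vector of norm $O(g^2)$. Hence $\|A(t)\|^2=1+O(g^4)$ in Mean Field Theory.

This norm involves the 4-point function only at separated points. By \eqref{est} with $k=0$, the same formula holds in our solution for $t=1$ and $t=\frac12$. If $E_-$ is the lowest energy of a $0^-$ state, we get
\begin{equation}
4^{-(E_--2\De_\psi)}\ge\frac{\|A(\frac12)\|^2}{\|A(1)\|^2}\ge1-Cg^4\,.
\end{equation}
So $E_-\le2\De_\psi+C\gamma^2$, and $E_-=\De_\sigma$ by (a). This proves \eqref{R1}.

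The bound on the lightest scalar also holds without parity symmetry. Averaging a 4-point function with its mirror image produces a parity-invariant solution with the same dimensions and spins.

\subsubsection{The Lightest Parity-Even Scalar}

Here we may assume $\De_\ep\ge3$, so that \eqref{B2} applies. Take the $0^+$ state $\ket B=\frac12\tr\ket{\psi^r\bar\chi(0)}$ with $r=\frac12$. Its squared norm is $1$ in Model I and $\frac12$ in Model II, so $\|B\|^2\ge\frac12-o(1)$ by \eqref{w}. By \eqref{avg},
\begin{equation}
(D-2\De_\psi-1)\ket B=r\partial_r\ket B=g\ket W\,,\qquad \ket W=\frac r2\int\frac{d^2n}{4\pi}\,\tr\,\slashed n\,\ket{\chi(rn)\bar\chi(0)}\,.
\end{equation}
The variational principle and (c) give
\begin{equation}
\De_\ep\le2\De_\psi+1+g\,\frac{\vev{B|W}}{\vev{B|B}}\,.
\end{equation}
Since $\vev{B|W}$ is bounded, $\De_\ep\le3+C\sqrt\gamma$ in every solution.

Up to $O(g)$ terms from \eqref{mix}, $\vev{B|W}$ is an integral of $\vev{\psi\chi\chi\chi}$ over separated points. Each disconnected term in this correlator contains $\vev{\psi\chi}=O(g)$. If $\De_\sigma\ge1+\eta$, the connected term is also $O(g)$ by \eqref{est}. This proves \eqref{R3}. The power of $\gamma$ in \eqref{R3} is optimal, since Mean Field Theory has $\De_\ep=3+2\gamma$.

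\subsection{The Gross-Neveu Kink}

Suppose that a sequence of solutions with $\gamma\to0$ and $\De_\sigma\le2-\eta$ violates \eqref{R2} by a fixed multiple of $\gamma$. Then $\De_{\sigma'},\De_\ep\ge2\De_\psi$, and we can pass to a subsequence as in Section~\ref{sec:free}.

Choose $\varphi\ge0$ supported in $(2-\eta,\frac52)$ with $\varphi(2)=1$. Every operator in the support has $\delta(\delta+1)\ge\De_{\sigma'}-2\De_\psi$. Since $g^2=6\gamma+O(\gamma^2)$, equations \eqref{m0} and \eqref{m2} give
\begin{equation}\label{wbound}
\De_{\sigma'}\le2\De_\psi+6w\gamma+o(\gamma)\,.
\end{equation}
The only parity-odd scalar below dimension $2$ is $\sigma$, so \eqref{m1} gives $w=\lim a_\sigma\delta_\sigma^2/g^2$. Using \eqref{m3} and $\delta_\sigma+1=\De_\sigma-1-2\gamma$, we find
\begin{equation}\label{width}
\frac{a_\sigma\delta_\sigma^2}{g^2}\,(\De_\sigma-1)^2\le C\gamma\,.
\end{equation}
Together with $w\le1$, equations \eqref{wbound} and \eqref{width} contradict the assumed violation. This proves \eqref{R2}.

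In the Gross-Neveu model with $N$ Majorana fermions, one has $\gamma=4/(3\pi^2N)+O(1/N^2)$ and, from Table~1 of \cite{IKPPSY},
\begin{equation}
\De_\sigma=1-8\gamma+O(\gamma^2)\,,\qquad\De_{\sigma'}=2+8\gamma+O(\gamma^2)\,,\qquad\De_\ep=2+8\gamma+O(\gamma^2)\,.
\end{equation}
The model therefore saturates \eqref{R2}. The $1/N$ expansion is used only to show that the bound is attained, and plays no role in its proof.

Conversely, take any family with $\De_\sigma\le2-\eta$, $\De_\ep\ge2$, and $\De_{\sigma'}=8\De_\psi-6+o(\gamma)$. By \eqref{wbound}, every subsequential limit has $w=1$, so
\begin{equation}
\De_\sigma=1+O(\sqrt\gamma)\,,\qquad a_\sigma=6\gamma+o(\gamma)\,.
\end{equation}
In fact the whole correlator is fixed. We show in Appendix~\ref{app} that there is a universal function $\mathcal Y$ such that every convergent sequence of Section~\ref{sec:free} satisfies
\begin{equation}\label{rigid}
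G=G_{\rm MFT}+6w\gamma\,\mathcal Y+o(\gamma)\,,
\end{equation}
where $G_{\rm MFT}$ is the Mean Field Theory correlator with the same $\De_\psi$. To first order, the solutions with $\De_\ep\ge2$ thus form a line segment. Mean Field Theory lies at $w=0$ and the Gross-Neveu model at $w=1$.

This accounts for the shape of Figure~3 of \cite{IKPPSY}. Assume $\De_\sigma\le2-\eta$ and $\De_\ep\ge2$, and impose $\De_{\sigma'}\ge2+\xi$ with $\xi$ small. To leading order, the allowed region then begins at $\gamma=\xi/2$, as in Mean Field Theory. The exception is a spike of width $O(\sqrt\xi)$ around $\De_\sigma=1$, whose tip is at $\gamma=\xi/8$.

\subsection{Bounds on the Central Charge}

By Bessel's inequality, \eqref{B1} bounds the OPE coefficients of any given primary for all $\De_\psi<3/2$. Suppose that the theory has a stress tensor $T$. In the canonical normalization, $\|T\|^2=b\,C_T$ for a fixed $b>0$, where we sum over components. The Ward identity fixes $\vev{T\psi\psi}$ to be a nonzero function that is continuous in $\De_\psi$ \cite{IKPPSY}. Therefore $\cN\ge c/C_T$, and
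\begin{equation}\label{CT}
C_T\ge c>0\qquad\text{for }1\le\De_\psi\le\tfrac32-\eta\,.
\end{equation}
So four-fermion crossing continues to constrain $C_T$ beyond $\De_\psi=1.47$. (Numerical lower bounds on $C_T$ also follow from the stress-tensor 4-point function \cite{TTTT}, which we do not use.)

To prove \eqref{R4}, suppose there is a sequence with $\gamma\to0$, $\De_\ep\ge2$, and $\limsup C_T\le C_T^{\rm free}$, and pass to a convergent subsequence. In the free theory, $\ket{\psi(x)\psi(y)}$ solves the Dirac equation in each variable throughout the ball. Cauchy's formula then expresses $\ket{T_{\mu\nu}}$ as an integral of this state over $|x|=\frac12$ and $|y|=\frac14$. Let $\ket{t_{\mu\nu}}$ be the same integral in the interacting solution. Both $\vev{t|t}$ and $\vev{T|t}$ tend to $b\,C_T^{\rm free}$, the first by Section~\ref{sec:free} and the second by the Ward identity. Hence
\begin{equation}
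\|T-t\|^2=b\,(C_T-C_T^{\rm free})+o(1)\to0\,.
\end{equation}
The states $\ket{\chi\chi}$ are bounded, so $\vev{T|\chi\chi}$ and $\vev{t|\chi\chi}$ have the same limit. By \eqref{w} and conformal covariance,
\begin{equation}
\vev{T_{\mu\nu}(x)\chi(0)\bar\chi(y)}\to\frac{w}{y^2}\,\vev{T_{\mu\nu}(x)\psi(0)\bar\psi(y)}_{\rm free}\,.
\end{equation}
Now integrate the dilatation current over the sphere $|x|=|y|/2$. On the left, the Ward identity gives $(\De_\psi+1)\vev{\chi\bar\chi}\to2\vev{\chi\bar\chi}$. On the right it gives $w\vev{\chi\bar\chi}$. This contradicts $w\le1$ and proves \eqref{R4}.

\section{Discussion}\label{sec:disc}

We have shown that crossing and unitarity force the equation of motion of a nearly free fermion to have a regular limit whenever $\De_\ep\ge2$. The first-order correction to the 4-point function then depends on a single number $w$, which measures how much of $\slashed\partial\psi$ is the product of $\psi$ with a scalar. The exclusion principle gives $w\le1$, and the Gross-Neveu model is extremal because it has $w=1$.

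Several questions remain open.
\begin{itemize}
\item Making Section~\ref{sec:noid} quantitative would give explicit constants, and would allow a comparison with the numerics at finite $\gamma$. Our arguments say nothing about the jump at $\De_\psi\approx1.27$ or the dead-end CFT conjectured in \cite{IKPPSY}.
\item We have not removed $\De_\ep$ from \eqref{R1} and \eqref{R2}. The obstruction is the possible existence of identity-free solutions with $\De=2$ and $1\le\De_\ep<2$. We also do not know whether the threshold $3/2$ in \eqref{CT} is sharp.
\item At the kink we find $\De_\sigma=1+O(\sqrt\gamma)$, whereas the Gross-Neveu value is $1-8\gamma$. That shift enters the 4-point function only at order $\gamma^2$, and deriving it may require correlators with external $\sigma$.
\end{itemize}

\appendix

\section{Integrating the Dirac Equation}\label{app}

Throughout this appendix $\De_\ep\ge2$ and $\gamma$ is small, so that \eqref{B2} holds.

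\subsection{Weighted Norms}

Fix $x_2,x_3,x_4$ at the vertices of an equilateral triangle on the equator of the unit sphere, and let $x_1=x$ vary. Let $d_i$ be the distance from $x_i$ to the nearest other point. Put $b_i=1$ if $X_i=\psi$ and $b_i=2$ if $X_i=\chi$. For a fixed $0<s<2$, define
\begin{equation}
M_k=\sup_{|x|\le2}\ d_1^{-s}\prod_{i=1}^4d_i^{\,b_i}\,\big|\vev{X_1X_2X_3X_4}_c\big|\,,\qquad \tilde M_k=\sum_{j\le k}g^{k-j}M_j\,.
\end{equation}
The supremum also runs over components, and over all choices of fields containing exactly $k$ copies of $\chi$.

Suppose that the lowest energy in the OPE satisfies $E_0\ge s+2\gamma$. Radial quantization around $x_j$ and \eqref{B2} bound the correlator near $x_j$ by $C|x-x_j|^{E_0-2\gamma-b_1-b_j}+C$. Hence $M_k\le C$ for all $k$.

We need two consequences of covariance. First, inversion in the unit sphere fixes $x_2,x_3,x_4$. By \eqref{mix}, for $|x|\ge2$ a correlator with $k$ copies of $\chi$ is at most $C\tilde M_k|x|^{-2}$ if $X_1=\psi$, and at most $C\tilde M_k|x|^{-3}$ if $X_1=\chi$.

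Second, any of the four fields can be moved to $x_1$. Four points lie on a sphere or a plane, and a double transposition preserves their complex cross-ratio, so it is realized by a conformal map. Let $\Omega_i$ be the scale factor of this map at $x_i$, and let primes denote distances between the images. From $\Omega_i\Omega_j=x_{ij}'^2/x_{ij}^2$, we find that $\prod_i\Omega_i=1$ and that $\Omega_i$ is comparable to $d_i'/d_i$. The function $\Omega(y)$ is either constant or proportional to $|y-y_0|^{-2}$. In the latter case the triangle inequality gives
\begin{equation}
|\partial\log\Omega(x_i)|=\frac{2}{|x_i-y_0|}\le\frac{2\,\big(1+\sqrt{\Omega_i/\Omega_j}\,\big)}{|x_{ij}|}\,.
\end{equation}
Pair $x_1$ with its nearest neighbor, pair the remaining two points, and take $j$ to be the partner of $i$. Then $\Omega_i/\Omega_j$ is bounded, so the right-hand side is at most $C/d_i$. By \eqref{mix}, the map acts on the weighted correlators with bounded coefficients, and each replacement of a $\chi$ by a $\psi$ costs a factor $O(g)$.

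\subsection{No Light Scalar}

Assume $\De_\sigma\ge1+\eta$. We may take $\eta<1$ and $s=1+\eta/2$. Since $\slashed\partial S_1=4\pi\delta^3$, Green's formula gives
\begin{equation}\label{green}
\vev{\psi(x)X_2X_3X_4}_c=\frac g{4\pi}\int d^3y\,S_1(x-y)\,\vev{\chi(y)X_2X_3X_4}_c\,.
\end{equation}
There are no boundary terms, because the left-hand side decays at infinity and its singularities are $O(r^{s-3})$ with $s>1$. Near $x_j$ the source is bounded by a multiple of $|y-x_j|^{-\beta}$, where $\beta=2+b_j-s$ lies in $(1,3)$. In this range,
\begin{equation}\label{conv}
\int\frac{d^3y}{|x-y|^2\,|y|^{\beta}}=C_\beta\,|x|^{1-\beta}\,.
\end{equation}
It follows that the weighted correlators with $X_1=\psi$ and $k$ copies of $\chi$ are at most $Cg\tilde M_{k+1}$. For $k\le3$ we can always move a $\psi$ to $x_1$. Using $g^{k-j}\tilde M_{j+1}\le\tilde M_{k+1}$ for $j\le k$, we obtain
\begin{equation}
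\tilde M_k\le Cg\tilde M_{k+1}=Cg\,(M_{k+1}+g\tilde M_k)\,.
\end{equation}
For small $g$ this implies $\tilde M_k\le CgM_{k+1}$. Starting from $M_4\le C$, we find $\tilde M_k\le Cg^{4-k}$. Conformal covariance then gives \eqref{est}.

\subsection{The First-Order Correlator}

Now drop the assumption on $\De_\sigma$, take $s=\frac14$, and consider a convergent sequence as in Section~\ref{sec:free}. Let $F(x)=\vev{\psi(x)\psi_2\psi_3\bar\chi_4}_c$. Formula \eqref{green} may fail for $F$, because of its singularity at $x_4$.

Let $F_0$ be the contribution of the states with $E<\frac54$ in radial quantization around $x_4$. These states are parity-odd scalar primaries, so \eqref{three} gives
\begin{equation}
\frac{F_0(x)}g=\frac1{g^2}\sum_{\De_\cO<5/4}a_\cO\,\delta\,(\slashed x-\slashed x_4)\,|x-x_4|^{\delta-2}\;\theta_{\De_\cO}\,.
\end{equation}
Here $\theta_\De$ is the 3-point structure $\vev{\cO(x_4)\psi_2\psi_3}$, which is continuous in the dimensions. By \eqref{m1}, $F_0/g$ is bounded by $C|x-x_4|^{s-3}$ near $x_4$, and it converges smoothly away from $x_4$ to $w$ times a universal function.

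Let $\zeta$ be a fixed smooth cutoff, supported near $x_4$ and equal to $1$ in a neighborhood of it. Near $x_4$ we have
\begin{equation}
F-\zeta F_0=O(r^{-7/4-2\gamma})\,,\qquad g^{-1}\slashed\partial(F-\zeta F_0)=O(r^{-11/4-2\gamma})\,,
\end{equation}
uniformly along the sequence. The second expression is also $O(r^{s-3})$ near $x_2,x_3$ and $O(|x|^{-3})$ at infinity. By \eqref{w}, it converges pointwise to $w$ times a universal function. Green's formula therefore applies to $F-\zeta F_0$, and by dominated convergence $F/g$ tends to $w$ times a universal function. Equation \eqref{conv} also shows that the weighted norm of $F$ is $O(g)$.

Moving $\chi$ to $x_1$, we conclude that $M_1\le Cg$, and that $\vev{\chi(y)\psi_2\psi_3\psi_4}_c/g$ converges to $w$ times a universal function. The mixing term from \eqref{mix} drops out here, because $\vev{\psi\psi\psi\psi}_c\to0$. Finally, \eqref{green} holds for $\vev{\psi\psi\psi\psi}_c$, whose singularities are only $O(r^{s-2})$. One more use of dominated convergence gives $\vev{\psi\psi\psi\psi}_c/g^2\to w\mathcal Y$ with $\mathcal Y$ universal, which is \eqref{rigid}.

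\end{document}
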